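# Algorithm J counts down: a one-invariant proof of the zigzag theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartung, Hoang, Mütze and Williams proved that their greedy Algorithm J generates every zigzag language of permutations. We prove this with a single loop invariant. If inversions are counted from suitable sides, then the unvisited permutations are exactly those whose inversion table is lexicographically smaller than the current one. The proof needs no recursively defined listing and no induction on the length of the permutations. It also gives a history-free form of the algorithm.

## 1. The theorem

Permutations of $\{1,\dots,n\}$ are written as words. For $L\subseteq S_n$, let $L_k$ be the set of words obtained from members of $L$ by deleting all values larger than $k$. A nonempty set $L$ is a **zigzag language** if

$$\sigma\in L_{k-1}\quad\Longrightarrow\quad k\sigma\in L_k\ \text{ and }\ \sigma k\in L_k\qquad(1\le k\le n).\tag{z}$$

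This is the recursive definition of [1], unrolled. It implies that $12\cdots n\in L$.

A **jump** of the value $v$ by $d\ge1$ steps moves $v$ left or right over the next $d$ entries, all of which must be smaller than $v$. A jump is **minimal** if it leads to a member of $L$ and no shorter jump of $v$ in the same direction does.

> **Algorithm J.** Visit an initial permutation in $L$, then repeat the following. Take the largest value that has a minimal jump from the current permutation to an unvisited one. If there is no such value, or if it has such jumps in both directions, stop. Otherwise perform the jump and visit the result.

**Theorem** (Hartung, Hoang, Mütze and Williams [1, Theorem 1]). *For every zigzag language $L\subseteq S_n$, Algorithm J started at $12\cdots n$ visits every member of $L$ exactly once.*

## 2. Previous work and what is new

The proof in [1] first builds a list $J(L_n)$ from $J(L_{n-1})$ by sweeping the value $n$ alternately left and right. It then shows that the algorithm follows this list, by a double induction on $n$ and on the position in the list. Steps within a sweep and steps between sweeps are separate cases. In the second case, three kinds of competing jump are excluded by projecting them to a second run of the algorithm, on $L_{n-1}$.

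The later treatments known to me keep this recursive scheme. Hoang and Mütze [2] slightly widen the definition of a zigzag language, and Buick et al. [3] extend the construction to multiset permutations. Brenner et al. [4] give short Hamiltonicity proofs by the same sweeps and induction on rank. Their theorems concern supersolvable arrangements and their lattice quotients, rather than arbitrary zigzag languages. Merino and Mütze [5, Section 8.7] use a further induction on $n$ to show that a history-free algorithm also produces $J(L_n)$.

**What is new is the proof.** We describe the set of unvisited permutations at each moment, by the invariant $(*)$ below, instead of predicting the order of the visits. This removes the auxiliary list, the parity bookkeeping, the induction on $n$ and the comparison of two runs. All steps are treated alike, and one observation excludes the competing jumps: they increase the inversion table. To my knowledge, this invariant has not been used to analyse Algorithm J.

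The tools are classical. Dijkstra [6] used inversion tables to generate all of $S_n$ by adjacent swaps. Arrows attached to values appear in Even's presentation [7] of the Steinhaus–Johnson–Trotter algorithm. The link between reflected Gray codes and mixed-radix counting is explained in [8]. Fact (A) below is remarked in [1] in a discussion of efficiency, but is not used in the proof there. We prove everything we use.

## 3. The proof

### Codes

Give each value an arrow, pointing left or right. A jump is *forward* if it follows the arrow of the jumping value, and *backward* otherwise.

For $\pi\in S_n$, let the *digit* $x_v(\pi)\in\{0,\dots,v-1\}$ be the number of smaller values on the side of $v$ to which its arrow points. The *code* of $\pi$ is
$$x(\pi)=(x_1(\pi),\dots,x_n(\pi)).$$
Codes are compared lexicographically, always using the current arrows for all permutations.

If we build $\pi$ by inserting $1,2,\dots,n$ in turn, then $x_v$ says where $v$ is inserted. So the code determines $\pi$, and $x_v=0$ means that $v$ is inserted at the end to which its arrow points. We need two facts.

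**(A)** *A jump of $v$ by $d$ steps changes only the digit $x_v$, by $-d$ if it is forward and by $+d$ if it is backward.* Indeed, the jump reverses only $d$ pairs, each with larger member $v$, and a pair can contribute only to the digit of its larger member.

**(B)** *Replacing a final segment of the code of a member of $L$ by zeros gives the code of a member of $L$.* Indeed, the first $k$ digits describe a member of $L_k$, and (z) lets us insert $k+1,\dots,n$ at whichever ends we choose.

### Proof of the theorem

We adjust the arrows during the run so that, whenever the algorithm has just visited $\pi$,

$$\text{the unvisited members of $L$ are exactly those with code smaller than }x(\pi).\tag{$*$}$$

Initially all arrows point left. The identity then has the largest possible code $(0,1,\dots,n-1)$, so $(*)$ holds.

Suppose that $(*)$ holds and $x(\pi)$ is not all zero. Write
$$x(\pi)=(u,a,0,\dots,0),$$
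where $a=x_v(\pi)$ is the last nonzero digit and $u$ is the string of the first $v-1$ digits.

*The algorithm moves.* The values above $v$ were inserted at ends, so $1,\dots,v$ occupy consecutive positions of $\pi$. Hence $v$ can jump forward by $1,\dots,a$ steps. The longest of these jumps gives the code $(u,0,0,\dots,0)$, so it leads into $L$ by (B). Thus $v$ has a minimal forward jump. Its result $\rho$ has code $(u,b,0,\dots,0)$ with $b<a$, and is unvisited by $(*)$. Larger values have digit $0$ and cannot jump forward. Backward jumps increase the code, so by $(*)$ they never reach an unvisited member of $L$. Therefore the algorithm moves to $\rho$.

*The invariant survives.* No member of $L$ has a code beginning with $(u,c)$ for $b<c<a$, since (B) would then give a shorter forward jump into $L$. So by $(*)$, the unvisited set just before the move is
$$U=\{\tau\in L:\ (x_1(\tau),\dots,x_v(\tau))\le(u,b)\}.$$
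Now reverse the arrows of $v+1,\dots,n$. This leaves the first $v$ digits of every code unchanged. It turns $x(\rho)$ into $(u,b,v,\dots,n-1)$, the largest code beginning with $(u,b)$. Hence $U=\{\tau\in L: x(\tau)\le x(\rho)\}$, and visiting $\rho$ restores $(*)$.

So the algorithm moves as long as the current code is nonzero. Each move visits a new member of the finite set $L$, so the code eventually becomes zero. Then $(*)$ says that nothing is unvisited. ∎

### Example

Let $L=S_3\setminus\{231\}$. The arrow of the value $1$ is irrelevant.

| current permutation | arrows of 2, 3 | its code | codes of the unvisited members |
|---|---|---|---|
| 123 | ← ← | 012 | 011, 010, 002, 000 |
| 132 | ← ← | 011 | 010, 002, 000 |
| 312 | ← ← | 010 | 002, 000 |
| 321 | ← → | 002 | 000 |
| 213 | ← → | 000 | none |

## 4. Known refinements from the same proof

Nothing in this section is needed for the theorem.

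**A history-free rule** (compare [5]). The value $v$ in the proof points at a smaller neighbour, and no larger value does. If the code is zero, no value does. The proof therefore shows that Algorithm J makes exactly the moves of the following rule.

> Start at the identity with all arrows pointing left. While some value points at a smaller neighbour, take the largest such value, perform its minimal forward jump, and reverse the arrows of all larger values.

The rule stores only the current permutation and the arrows. For $L=S_n$ it is the usual arrow form of the Steinhaus–Johnson–Trotter algorithm.

**The order of the visits** [1]. Under this rule, $n$ moves forward through all positions that give a member of $L$, until $x_n=0$. By (B), a string $(y,0)$ encodes a member of $L$ if and only if $y$ encodes a member of $L_{n-1}$. So when $x_n=0$, the rule acts on the first $n-1$ digits and arrows exactly as it does for $L_{n-1}$. Unless it stops, it also reverses the arrow of $n$, which starts the next sweep. Thus $n$ sweeps alternately leftwards and rightwards through the successive permutations listed for $L_{n-1}$. This is the order $J(L_n)$ of [1].

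**Other initial permutations** [1]. Let $\pi_0$ be any permutation built by inserting each value at an end, that is, any permutation without peaks. It lies in $L$ by (z). Point the arrow of each $v\ge2$ towards the smaller values. Then $x(\pi_0)=(0,1,\dots,n-1)$, so $(*)$ holds initially, and the theorem holds with initial permutation $\pi_0$.

**The wider definition of [2].** Hoang and Mütze allow (z) to be replaced, for some values $k$, by the condition $L_k=\{\sigma k:\sigma\in L_{k-1}\}$. Point the arrows of these values to the right and never reverse them. Their digits are then $0$ throughout $L$, and (B) still holds. The identity still has the largest code in $L$ at the start. After each reversal, $\rho$ still has the largest code among the members of $L$ whose code begins with $(u,b)$. The rest of the proof is unchanged.
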